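\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}^{1}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\title{The defect in Jones' inequality for opaque sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^2$ be a convex body with semiperimeter $p$ and diameter $D$, and let $b(K)$ be the infimal length of a set meeting every line that meets $K$. Jones showed that $b(K)\ge p$. We prove that $b(K)-p$ is comparable to $p-D$, with absolute constants. In particular, Jones' inequality is strict for every triangle, the case left open by Kawamura, Moriyama, Otachi and Pach. For the unit square we prove $b\ge 2.03$, where earlier lower bounds were below $2.0001$.
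\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset\R^2$ be a convex body, that is, a compact convex set with interior points. A Borel set $B\subset\R^2$ is a \emph{barrier}, or \emph{opaque set}, for $K$ if it meets every line that meets $K$. We write
\[ b(K):=\inf\{\Hh(B): B\text{ is a barrier for }K\}. \]
Such sets go back to Mazurkiewicz \cite{Maz}, and the problem of making them short to Bagemihl \cite{Bag}; see \cite{DJP} for the history. The basic lower bound is due to Jones \cite{Jon}: if $p$ is half the perimeter of $K$, then $b(K)\ge p$.

Jones' bound has been hard to improve. For the unit square it gives $2$, while the shortest known barrier has length $\sqrt2+\sqrt6/2\approx2.639$. Kawamura, Moriyama, Otachi and Pach \cite{KMOP} raised the lower bound to $2.00002$, and Kiderlen and Pausinger \cite{KP} to about $2.00006$. It is also shown in \cite{KMOP} that $b(K)>p$ for every $K$ other than a triangle. Izumi \cite{Izu} obtained $3/2+5\cdot10^{-13}$ for the equilateral triangle of side $1$, but general triangles remained open. The gap $b(K)-p$ must depend on the shape of $K$, as thin rectangles show. Our first result determines its order for every convex body.

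\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that every convex body $K\subset\R^2$ with semiperimeter $p$ and diameter $D$ satisfies
\[ c\,(p-D)\le b(K)-p\le C\,(p-D). \]
\end{thm}

Since $p>D$, Jones' bound is never sharp. For a triangle with sides $l_1\le l_2\le l_3$, the gap is comparable to $l_1+l_2-l_3$. An averaged form of the method gives a numerical bound for the square.

\begin{thm}\label{square}
Every barrier for the unit square has length at least $2.03$.
\end{thm}

This multiplies the best known excess over $2$ by several hundred. We do not determine $b(K)$ for the square or for the equilateral triangle; those problems remain open.

The method comes from the work of Chang, D\k{a}browski, Orponen and Villa \cite{CDOV} on sets of nearly maximal Favard length. They express the deficit in Favard length, through Crofton's formula, as a count of multiple intersections with lines. Besicovitch's alternative turns this count into a bound for the length inside cones, and his two cones argument then produces a Lipschitz graph. A barrier of length close to $p$ has nearly maximal Favard length. For barriers in a fixed ball, the theorem of \cite{CDOV} therefore already gives a positive gap, but with a large power loss.

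We add two observations. First, a barrier leaves no tube empty, and this makes the error in the graph approximation \emph{linear} in the defect. Second, a curve joining the ends of a chord meets almost every line missing the chord an \emph{even} number of times, so the lines it blocks there are blocked twice.

Among related results, Steinerberger \cite{Ste} proved a stability theorem for the directions of a barrier of length close to $p$, and pointed out that second moments of the intersection count do not suffice to improve Jones' bound. The idea that two groups of segments crossing each other must waste length is central in \cite{KMOP}. Our estimate \eqref{sun} is a maximal function counterpart of their argument of pushing intervals apart.

\subsection{Outline of the paper}
Section \ref{s:prelim} collects the integral geometry we need. In Section \ref{s:main} we derive Theorem \ref{main} from Propositions \ref{prop1} and \ref{prop2}, which are proved in Sections \ref{s:prop1} and \ref{s:prop2}. Section \ref{s:square} contains the proof of Theorem \ref{square}.

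\section{Measure theoretic preliminaries}\label{s:prelim}

\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$ with $C$ absolute, and $f\sim g$ if $f\lesssim g\lesssim f$. Lebesgue measure on $\R$ is $|\cdot|$, and $u_+=\max(u,0)$. The coordinates of $z\in\R^2$ are $(x_z,y_z)$. Integrals over rectifiable sets are taken with respect to $\Hh$ unless another measure is shown.

\subsection{Crofton's formula and the defect}
Let $n_\theta=(\cos\theta,\sin\theta)$, and let $\eta$ be the measure $dt\,d\theta$ on the lines $\{z\cdot n_\theta=t\}$, $\theta\in[0,\pi)$. Put $N_A(\ell)=\#(A\cap\ell)$. We use the following classical facts \cite{Fed,Mat}.
\begin{itemize}
\item If $A$ is rectifiable, then $\int N_A\,d\eta=2\Hh(A)$. In particular, the lines meeting $A$ have measure at most $2\Hh(A)$.
\item The lines meeting $K$ have measure $2p$.
\item Almost no line meets a given purely unrectifiable Borel set of finite length (Besicovitch's projection theorem).
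\end{itemize}
Call $B$ \emph{admissible} for $K$ if it is $\sigma$-compact and rectifiable, has finite length, and meets almost every line that meets $K$. By the facts above, every barrier of finite length contains an admissible set, so it suffices to prove the lower bounds for admissible sets. If $\one_K$ is the indicator of the lines meeting $K$, then
\begin{equation}\label{defect}
\int(N_B-\one_K)\,d\eta=2(\Hh(B)-p),
\end{equation}
and the integrand is non-negative almost everywhere.

\subsection{Coarea formula}
We describe non-horizontal lines as fibres of $\pi_s(x,y):=x+sy$, and write $N_A(s,t)=\#(A\cap\pi_s^{-1}\{t\})$. If $A$ is rectifiable with unit tangent $\tau=(\tau_1,\tau_2)$, set
\[ \xi:=|\tau_1|,\qquad \zeta:=|\tau_2|,\qquad m_s:=|\tau_1+s\tau_2|. \]
For every $s$ and every Borel $\varphi\ge0$, the coarea formula \cite[3.2.22]{Fed} gives
\begin{equation}\label{coarea}
\int\varphi(t)N_A(s,t)\,dt=\int_A(\varphi\circ\pi_s)\,m_s.
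\end{equation}
We also note that
\begin{equation}\label{pm}
m_s+m_{-s}=2\max(\xi,|s|\zeta).
\end{equation}
If $\Hh(A)<\infty$ and $\varphi$ is continuous with compact support, the right side of \eqref{coarea} is continuous in $s$. Hence, if $N_A\ge1$ almost everywhere on a rectangle $I\times I'$, then $N_A(s,\cdot)\ge1$ almost everywhere on $I'$ for \emph{every} $s\in I$.

\section{Proof of Theorem \ref{main} in three steps}\label{s:main}

A \emph{screen} is a set $E=B\cup\Lambda$ such that $B$ is $\sigma$-compact and rectifiable of finite length, $\Lambda$ is the $x$-axis with a compact interval removed, and $N_E(s,\cdot)\ge1$ almost everywhere for every $|s|\le4$. Its \emph{excess} is
\[ e(s):=\int(N_E(s,t)-1)\,dt. \]

\begin{proposition}\label{prop1}
Let $E$ be a screen with $\int_{-4}^4e(s)\,ds\le\delta$, where $\delta>0$. Then there is a bounded $8$-Lipschitz function on $\R$ whose graph $\Gamma$ satisfies $\Hh(E\,\triangle\,\Gamma)\lesssim\delta$.
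\end{proposition}

\begin{proposition}\label{prop2}
Every convex body has a connected barrier of length at most $D+C(p-D)$, with $C$ absolute.
\end{proposition}

Proposition \ref{prop2} gives the upper bound in Theorem \ref{main}. For the lower bound, fix an admissible set $B$ and put $\Delta:=\Hh(B)-p$. We must show that $p-D\lesssim\Delta$.

\subsection{Step 1. Choosing a chord}
Rotate so that a diameter of $K$ is parallel to $n_0$. Let $w(\theta)$ be the length of the projection of $K$ to the direction $n_\theta$. By convexity, $\kappa:=w''+w$ is a non-negative measure.

Suppose that $\kappa$ has no atom at $\theta_0$, and that $P,P'\in K$ satisfy $(P'-P)\cdot n_{\theta_0}=w(\theta_0)$. The function $w(\theta)-(P'-P)\cdot n_\theta$ is non-negative, and it vanishes and is differentiable at $\theta_0$. Therefore
\begin{equation}\label{green}
w(\theta)-(P'-P)\cdot n_\theta=\int_{\varphi\text{ between }\theta_0\text{ and }\theta}\sin|\theta-\varphi|\,d\kappa(\varphi),\qquad|\theta-\theta_0|\le\tfrac\pi2.
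\end{equation}
Since $w$ is maximal at $0$, there is no atom at $0$. Integrating \eqref{green} for $\theta_0=0$ over $|\theta|\le\pi/2$ gives $\kappa([-\frac\pi6,\frac\pi6])\lesssim p-D$. By the weak type maximal inequality, there is $\theta_0\in[-\frac\pi{12},\frac\pi{12}]$ such that
\[ \kappa([\theta_0-r,\theta_0+r])\lesssim(p-D)\,r,\qquad 0<r\le\tfrac\pi{12}. \]
Fix $P,P'$ for this $\theta_0$. By \eqref{green},
\begin{equation}\label{chord}
w(\theta)-(P'-P)\cdot n_\theta\lesssim(p-D)(\theta-\theta_0)^2,\qquad|\theta-\theta_0|\le\tfrac\pi{12}.
\end{equation}
Since $w(\theta_0)\ge D\cos\frac\pi{12}$ and $|P'-P|\le D$, the angle between $P'-P$ and $n_{\theta_0}$ is at most $\frac\pi{12}$.

\subsection{Step 2. The barrier is close to a graph}
Let $0<\epsilon\le\frac1{100}$, to be fixed below. Introduce the affine coordinates
\[ x=(z-P)\cdot n_{\theta_0},\qquad y=\epsilon\,\big((z-P)\cdot n_{\theta_0+\pi/2}-kx\big), \]
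where $k$ is chosen so that $P'$ lies on the $x$-axis. Then $|k|\le1$. The lines $\pi_s^{-1}\{t\}$ with $|s|\le4$ have normal angles within $5\epsilon$ of $\theta_0$, and on them $d\eta\sim\epsilon\,ds\,dt$.

Let $\Lambda$ be the $x$-axis with $[P,P']$ removed. Then $E=B\cup\Lambda$ is a screen. On non-horizontal lines,
\[ (N_E-1)+N_{B\cap\Lambda}=N_B+N_\Lambda-1=(N_B-\one_K)+(\one_K-\one_{[P,P']}). \]
By \eqref{defect} and \eqref{chord}, the integral of this expression over $|s|\le4$ and $t\in\R$ is $\lesssim\epsilon^{-1}\Delta+\epsilon^2(p-D)$. Proposition \ref{prop1} gives a graph $\Gamma$ such that
\[ Z:=(E\,\triangle\,\Gamma)\cup(B\cap\Lambda) \]
has length $\lesssim\epsilon^{-1}\Delta+\epsilon^2(p-D)$ in the new coordinates. Returning to the original coordinates multiplies lengths by at most $C/\epsilon$. So, in the original coordinates,
\begin{equation}\label{Z}
\Hh(Z)\lesssim\epsilon^{-2}\Delta+\epsilon(p-D).
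\end{equation}

\subsection{Step 3. Parity}
Let $\Gamma$ be the graph of $f$. For each $s$, the Lipschitz function $x+sf(x)$ tends to $\pm\infty$ as $x\to\pm\infty$. It takes almost every value finitely many times, always with non-zero derivative. Hence almost every line meets $\Gamma$ an odd number of times.

Let $\mathcal L$ be the set of lines that meet $K$ and miss $[P,P']$. Then
\[ \eta(\mathcal L)=2p-2|P'-P|\ge2(p-D). \]
Almost every $\ell\in\mathcal L$ meets $\Lambda$ exactly once. If such a line misses $Z$, then $N_B(\ell)+1=N_E(\ell)=N_\Gamma(\ell)$. So $N_B(\ell)$ is even, and therefore at least $2$, for almost every $\ell\in\mathcal L$ missing $Z$. By \eqref{defect} and \eqref{Z},
\[ 2(p-D)\le2\Delta+2\Hh(Z)\le C\epsilon^{-2}\Delta+C\epsilon(p-D). \]
Choosing $\epsilon$ to be a small absolute constant yields $p-D\lesssim\Delta$. \qed

\section{Proof of Proposition \ref{prop1}}\label{s:prop1}

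We follow the scheme of \cite[Section 4]{CDOV}. The first lemma is a form of Besicovitch's alternative: if few lines through $z$ meet $A$ again or border a heavy tube, then a cone at $z$ contains little of $A$. We keep the constants for use in Section \ref{s:square}.

\begin{lemma}[The Besicovitch alternative]\label{alt}
Let $a,v>0$ and $\lambda\ge1$. Let $A$ be rectifiable, and let $\nu$ be a measure on $A$ with $d\nu\le m_s\,d\Hh$ for all $|s|\le a$. Let $z\in\R^2$, and let $J\subset[-a,a]$ be measurable. Assume that for every $s\in[-a,a]\setminus J$:
\begin{enumerate}
\item $\pi_sw\ne\pi_sz$ for all $w\in A\setminus\{z\}$;
\item $\int_{\pi_sz-r}^{\pi_sz}N_A(s,t)\,dt\le\lambda r$ for all $r>0$.
\end{enumerate}
Then for every $\gamma>|J|$ there is $h\ge0$ such that
\[ h+\nu\big(\{w: y_w\ge y_z-v,\ \pi_{-a}w>\pi_{-a}z,\ \pi_aw<\pi_az-h\}\big)\le\lambda v\gamma. \]
\end{lemma}

\begin{proof}
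Choose a relatively open set $O\subset[-a,a]$ with $J\subset O$ and $|O|\le\gamma$. Let $h$ be $v$ times the length of the component of $O$ containing $a$, and $h=0$ if $a\notin O$.

Take $w\in A$ in the displayed set. The affine function $s\mapsto\pi_sz-\pi_sw$ has slope in $(0,v]$, is negative at $-a$, and exceeds $h$ at $a$. By (1), its zero lies in a component $I$ of $O$. By the choice of $h$, we have $a\notin I$. So the right endpoint $s_I$ of $I$ is outside $J$, and
\[ 0\le\pi_{s_I}z-\pi_{s_I}w\le v|I|. \]
By (2) and \eqref{coarea}, the points $w$ belonging to a given $I$ have $\nu$-measure at most $\lambda v|I|$. Now sum over $I$.
\end{proof}

Let $E$ and $\delta$ be as in Proposition \ref{prop1}, and write
\[ \mathcal C(z,v):=\{w:2|x_w-x_z|\le|y_w-y_z|\le v\}. \]

\begin{lemma}[Most points have low conical density]\label{light}
We have $e(0)\le\delta$. Moreover, there is a Borel set $G\subset E$, on which $y$ is bounded and $\xi\ge\frac13$, such that $\Hh(E\setminus G)\lesssim\delta$ and
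\[ \Hh(G\cap\mathcal C(z,v))\le v/100,\qquad z\in G,\ v>0. \]
\end{lemma}

\begin{proof}
By \eqref{coarea}, $e(s)-e(0)=\int_E(m_s-m_0)$. So \eqref{pm} gives
\[ 8e(0)+2\int_E\int_0^4(s\zeta-\xi)_+\,ds=\int_{-4}^4e(s)\,ds\le\delta. \]
Thus $e(0)\le\delta$, and the part of $E$ where $\xi<2\zeta$ has length $\lesssim\delta$. On the remaining part $E'$, we have $m_s\ge\frac13$ for $|s|\le1$.

Let $W_s$ be the set of $t$ for which
\[ N_E(s,t)\ge2\qquad\text{or}\qquad\sup_{r>0}\frac1r\int_{t-r}^tN_E(s,\cdot)>2. \]
The maximal inequality, applied to $N_E(s,\cdot)-1\ge0$, gives $|W_s|\lesssim e(s)$. Hence $\int_{W_s}N_E(s,\cdot)\le|W_s|+e(s)\lesssim e(s)$. Put $J_z:=\{s\in[-1,1]:\pi_sz\in W_s\}$. By \eqref{coarea} and Fubini's theorem, $\int_{E'}|J_z|\lesssim\delta$.

Let $\gamma=1/2400$, and let $G$ consist of the points $z\in E'$ with $|J_z|<\gamma$ and $|y_z|\le R$. For large $R$ we have $\Hh(E\setminus G)\lesssim\delta$.

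Fix $z\in G$ and $v>0$. Apply Lemma \ref{alt} with $A=E$, $a=1$, $\lambda=2$ and $\nu=\frac13\Hh|_G$. It gives $h\le2v\gamma<v/4$. Every $w\in\mathcal C(z,v)$ with $y_z-y_w>v/2$ satisfies $\pi_{-1}w>\pi_{-1}z$ and $\pi_1z-\pi_1w>v/4$. So the points of $G$ of this kind have length at most $6v\gamma$. Summing over $v,v/2,v/4,\ldots$ bounds the lower half of the cone by $12v\gamma$. The upper half is treated by the symmetry $(y,s)\mapsto(-y,-s)$. The total is $24v\gamma=v/100$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Say that two distinct points $z,w\in G$ are \emph{in conflict} if $8|x_w-x_z|\le|y_w-y_z|$. Suppose that $z$ is in conflict with some point. Let $r\in(0,\infty)$ be the supremum of $|y_w-y_z|$ over all such points, and fix one of them, $w$, with $|y_w-y_z|\ge r/2$. Put
\[ I:=[x_z-r/16,\,x_z+r/16]. \]

Let $u\in G$ with $x_u\in I$. Then $|y_u-y_z|\le r$, since otherwise $u$ would be in conflict with $z$, contrary to the definition of $r$. If $|y_u-y_z|\ge r/8$, then $u\in\mathcal C(z,r)$. Otherwise,
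\[ 2|x_u-x_w|\le\tfrac14|y_w-y_z|+\tfrac r8\le|y_w-y_z|-\tfrac r8\le|y_u-y_w|\le2r, \]
so $u\in\mathcal C(w,2r)$. By Lemma \ref{light},
\[ \int_IN_G(0,t)\,dt\le\Hh(G\cap\pi_0^{-1}I)\le\tfrac3{100}r\le\tfrac12|I|. \]

Here we use that $E$ is a screen. Since $N_E(0,\cdot)\ge1$, the average of $N_{E\setminus G}(0,\cdot)$ over $I$ is at least $\frac12$. Thus $x_z$ lies in the set $Y$ where the maximal function of $N_{E\setminus G}(0,\cdot)$ is at least $\frac12$. We have $|Y|\lesssim\Hh(E\setminus G)\lesssim\delta$, and so
\[ \Hh(G\cap\pi_0^{-1}Y)\le3\int_YN_E(0,t)\,dt\le3(|Y|+e(0))\lesssim\delta. \]

No two points of $G_0:=G\setminus\pi_0^{-1}Y$ are in conflict. Hence $G_0$ lies on the graph $\Gamma$ of a bounded $8$-Lipschitz function, and $\Hh(E\setminus\Gamma)\le\Hh(E\setminus G_0)\lesssim\delta$. Finally, almost every point of $\R\setminus\pi_0G_0$ belongs to $\pi_0(E\setminus G_0)$. Therefore
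\[ \Hh(\Gamma\setminus E)\lesssim|\R\setminus\pi_0G_0|\lesssim\delta. \qedhere \]
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{s:prop2}

A connected set is a barrier for its convex hull. We construct a zigzag whose convex hull contains $K$. Normalise so that $[0,1]\times\{0\}$ is a diameter of $K$, and put $\sigma:=p-1$. Then $K\subset[0,1]\times\R$.

For $j\in\mathbb Z$ let $\rho_j=2^{-|j|-1}$. Set $x_j=\rho_j$ for $j\le0$ and $x_j=1-\rho_j$ for $j\ge0$. Let $h_j$ be the maximum of $|y|$ over $K\cap\{x\le x_j\}$ if $j<0$, over $K$ if $j=0$, and over $K\cap\{x\ge x_j\}$ if $j>0$. We claim that
\begin{equation}\label{sum}
\sum_j\min(h_j^2/\rho_j,\ \rho_j)\lesssim\sigma.
\end{equation}
For $j\le0$, the body $K$ contains a vertical segment of length $h_j$ standing on the $x$-axis at an abscissa in $[0,2\rho_j]$. Consider the lines that cross the $x$-axis in $(-2\rho_j,-\rho_j)$ with slope of the appropriate sign and of size less than $h_j/(4\rho_j)$. They meet this segment and miss the diameter, and their measure is $\gtrsim\min(h_j^2/\rho_j,\rho_j)$. For $j>0$ we argue symmetrically. These families of lines are disjoint, and the lines meeting $K$ but not the diameter have measure $2\sigma$. This proves \eqref{sum}.

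If $h_0\ge\rho_0$, then $\sigma\gtrsim1$, and $\partial K$ is a barrier as required. Otherwise, let $j_-$ be the largest negative index and $j_+$ the smallest positive index with $h_j\ge\rho_j$. We put $j_\pm=\pm\infty$ if there is no such index. By the monotonicity of $h_j$ on each side of $0$, we have $h_j\lesssim\rho_j$ for $j_--2\le j\le j_++2$.

Put $H_j:=\max_{|i-j|\le2}h_i$, and join in order the points
\[ V_j:=(x_j,(-1)^jH_j),\qquad j_-\le j\le j_+. \]
Since $x_{j+1}-x_j\sim\rho_j$, it follows from \eqref{sum} that this path has length at most
\[ 1+C\sum_{j_-\le j\le j_+}H_j^2/\rho_j\le1+C'\sigma. \]
If $j_-$ is finite, add the boundary of the rectangle $[0,x_{j_-+1}]\times[-H_{j_-},H_{j_-}]$. This boundary contains $V_{j_-}$ and has length $\lesssim\rho_{j_-}\lesssim\sigma$. If $j_-=-\infty$, add the limit point $(0,0)$. Do the same at the right end.

The resulting set is compact and connected. The rectangles contain the parts of $K$ at the two ends. For $j_-<i<j_+-1$, the part of $K$ over $[x_i,x_{i+1}]$ has $|y|\le\max(h_i,h_{i+1})$, so it lies in the convex hull of $V_{i-1},\ldots,V_{i+2}$. Hence the set is a barrier for $K$. \qed

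\section{The square}\label{s:square}

We prove Theorem \ref{square} for the square $K=\{|x|+|y|\le1\}$, which has side $\sqrt2$. Let $B$ be admissible, and define $S$ by
\[ \sqrt2\,\Hh(B)=4+S. \]
The corresponding length for the unit square is $2+S/2$. We assume $S\le0.06$ and derive a contradiction.

The idea is the same as before. A curve from $(-1,0)$ to $(1,0)$ that reaches heights $y_+$ and $-y_-$ has vertical variation at least $2(y_++y_-)$. The vertical variation of $B$ is only about $2$. So the parts of $B$ above and below suitable heights with $y_++y_-\approx1$ must cause multiple intersections.

\subsection{Setting}
Fix
\[ a=\tfrac15,\qquad Q=[-1,1]^2,\qquad \Lambda=\{(x,0):|x|>1\},\qquad A=(B\cap Q)\cup\Lambda. \]
For $|s|\le a$, the line $\pi_s^{-1}\{t\}$ meets $K$ exactly when $|t|\le1$. Thus $N:=N_B+N_\Lambda\ge1$ for almost every $t$, and we now write
\[ e(s):=\int(N(s,t)-1)\,dt=\int_Bm_s-2. \]
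Vertical and horizontal lines give, for Borel $g\ge0$,
\begin{equation}\label{cover}
\int_Bg(x)\,\xi\ge\int_{-1}^1g,\qquad\int_Bg(y)\,\zeta\ge\int_{-1}^1g.
\end{equation}
Define two functions on $B$ by
\[ \mu:=(\xi-a\zeta)_+\one_Q,\qquad
n:=\begin{cases}\xi+a\zeta+\frac12(3a\zeta-\xi)_+&\text{on }Q,\\2\max(\xi,a\zeta)&\text{off }Q,\end{cases} \]
and two numbers by
\[ M:=\int_Bn-2,\qquad\omega:=\frac1{2a}\int_{-a}^a\int(N_A(s,t)-1)_+\,dt\,ds. \]
Note that $\mu\le m_s$ for $|s|\le a$.

\begin{lemma}[Extreme heights force overlap]\label{pivot}
We have $M\ge2a$. There are $y_+,y_-\in\R$ with $y_++y_-\le M/(2a)$ such that
\[ \omega\ge\frac12\int_B(y-y_+)_+\,\mu\qquad\text{and}\qquad\omega\ge\frac12\int_B(-y-y_-)_+\,\mu. \]
\end{lemma}

\begin{proof}
\emph{Step 1. Three bounds by $M$.} Considering separately the points of $Q$ with $\xi\ge a\zeta$, those with $\xi<a\zeta$, and the points off $Q$, one checks that
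\[ n\ge m_a+m_{-a}-\mu,\qquad n\ge\xi\one_{|x|\le1}+a\zeta\one_{|y|\le1}+\sum_\pm(\tfrac12m_{\pm a}-\mu)_+. \]
Integrating, and using \eqref{cover}, we obtain
\begin{equation}\label{M1}
\int_B(m_{\pm a}-\mu)+e(\mp a)\le M,\qquad2a+\sum_\pm\int_B(\tfrac12m_{\pm a}-\mu)_+\le M.
\end{equation}
In particular $M\ge2a$. Next,
\begin{equation}\label{root2}
\max(\xi,a\zeta)+\max(\zeta,a\xi)\le\sqrt2,
\end{equation}
and $\int_B\zeta\ge2$. So $\int_B\max(\xi,a\zeta)\le2+S$, and \eqref{pm} gives
\begin{equation}\label{M2}
e(a)+e(-a)\le2S\le2a\le M.
\end{equation}

\emph{Step 2. Choosing the heights.} Let $\nu:=\mu\Hh|_B+\Hh|_\Lambda$, a measure on $A$. For $|s|\le a$, the image of $\nu$ under $\pi_s$ has a density $f_s\le N(s,\cdot)$. The function
\[ G_s(t):=\int_{-\infty}^t(f_s-1) \]
is bounded. For $t'\le t$, it follows from $N\ge1$ and \eqref{coarea} that
\begin{gather}
-\int_B(m_s-\mu)\le G_s(t)-G_s(t')\le e(s),\label{G1}\\
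G_s(t)-G_s(t')\ge-\frac{t-t'}2-\int_B(\tfrac12m_s-\mu)_+.\label{G2}
\end{gather}
Put $\Phi(t_-,t_+):=G_a(t_+)-G_{-a}(t_-)$. We claim that
\begin{equation}\label{Phi}
\Phi(t_-,t_+)-\Phi(u_-,u_+)\ge-M\quad\text{if }t_+-t_-\le2a\text{ and }u_--u_+\le2a.
\end{equation}
The left side equals
\[ [G_a(t_+)-G_a(u_+)]+[G_{-a}(u_-)-G_{-a}(t_-)]. \]
The increments $t_+-u_+$ and $u_--t_-$ have sum at most $4a$. If they have opposite signs, use \eqref{G1} and the first part of \eqref{M1}. If both are non-negative, use \eqref{G2} and the second part of \eqref{M1}. If both are non-positive, use \eqref{G1} and \eqref{M2}. This proves \eqref{Phi}.

Define $y_\pm$ by
\[ -2ay_+=\inf_{t_+-t_-\le2a}\Phi(t_-,t_+),\qquad2ay_-=\sup_{u_--u_+\le2a}\Phi(u_-,u_+). \]
Then $y_++y_-\le M/(2a)$. The reflection $y\mapsto-y$ exchanges $y_+$ and $y_-$, so it suffices to prove the first bound for $\omega$.

\emph{Step 3. A maximal inequality without loss.} Let $T:=\{z\in B\cap Q:y_z>y_+\}$ and $U:=A\setminus T$. Fix $|s|\le a$, and omit $s$ from the counting functions. Put
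\[ O_s:=\Big\{t:\sup_{r>0}\frac1r\int_{t-r}^tN_U>1\Big\},\qquad W_s:=O_s\cup\{N_U\ge1\}. \]
The set $O_s$ is open and bounded below, because $N_U=1$ on $(-\infty,-2]$. If $\alpha$ is the left endpoint of a component and $t$ lies in that component, then $\int_\alpha^t(N_U-1)\ge0$. Otherwise, a minimum point on $[\alpha,t]$ of the primitive of $N_U-1$ would lie in the component but outside $O_s$. Consequently $|O_s\cap\{N_U=0\}|\le\int(N_U-1)_+$, and
\begin{equation}\label{sun}
\int_{W_s}N_T\le\int_{\{N_U\ge1\}}N_T+\int_{\{N_U=0\}}(N_T-1)_++\int(N_U-1)_+=\int(N_A-1)_+.
\end{equation}
For $z\in T$, let $J_z:=\{s\in[-a,a]:\pi_sz\in W_s\}$. By \eqref{coarea} and \eqref{sun},
\begin{equation}\label{Jz}
\int_T|J_z|\,d\nu(z)\le2a\omega.
\end{equation}

\emph{Step 4. Averaging over $T$.} Fix $z\in T$ and $\gamma>|J_z|$. Apply Lemma \ref{alt} to the set $U$ and the measure $\nu|_U$, with $\lambda=1$ and $v=2$. The height restriction in that lemma holds for all points of $U$. With the resulting $h$, put $t_-=\pi_{-a}z$ and $t_+=\pi_az-h$. Then $t_+-t_-=2ay_z-h\le2a$, so
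\[ -2ay_+\le\Phi(t_-,t_+)=\int\big(\one_{\{\pi_aw<t_+\}}-\one_{\{\pi_{-a}w<t_-\}}\big)\,d\nu(w)-2ay_z+h. \]
By Lemma \ref{alt}, the integral over $U$ plus $h$ is at most $2\gamma$. The integral over $T$ is at most
\[ k(z):=\nu(\{w\in T:\pi_aw<\pi_az\})-\nu(\{w\in T:\pi_{-a}w<\pi_{-a}z\}). \]
Letting $\gamma\downarrow|J_z|$, we find
\[ 2a(y_z-y_+)\le2|J_z|+k(z). \]
The projections of $\nu|_T$ have no atoms, so each term of $k$ has $\nu$-integral $\nu(T)^2/2$ over $T$. Thus $\int_Tk\,d\nu=0$. Integrating the last inequality over $T$ and using \eqref{Jz} gives $2a\int_T(y-y_+)\,d\nu\le4a\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{square}}
We attach the subscript $1$ to the objects defined above. The subscript $2$ denotes the same objects with $x$ and $y$, and hence $\xi$ and $\zeta$, exchanged. Put
\[ L:=\Hh(B\setminus Q),\qquad q_i:=M_i/(4a)\ge\tfrac12. \]

\emph{The size of $q_1+q_2$.} On $Q$ we have $n_1+n_2\le1.2\sqrt2$. Indeed, if $\xi\le\zeta$, this sum is the larger of $1.2(\xi+\zeta)$ and $0.7\xi+1.5\zeta$, and the latter is less than $1.66$. Off $Q$, \eqref{root2} gives $n_1+n_2\le2\sqrt2$. Hence
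\begin{equation}\label{q}
\frac{q_1+q_2}2\le\frac{1.2(4+S)-4+0.8\sqrt2\,L}{1.6}\le0.545+0.71L.
\end{equation}

\emph{Two weights.} Define
\[ g_1(y):=\begin{cases}\min\{(y-y_+)_+,\frac12\},&0<y\le1,\\ \min\{(-y-y_-)_+,\frac12\},&-1\le y\le0,\\0,&|y|>1,\end{cases} \]
and define $g_2(x)$ in the same way from the heights for the exchanged coordinates. Averaging the two bounds of Lemma \ref{pivot} gives
\begin{equation}\label{omega}
\omega_i\ge\frac14\int_B\mu_ig_i.
\end{equation}
We have $\int g_1=H(y_+)+H(y_-)$, where $H(y):=\int_0^1\min\{(u-y)_+,\frac12\}\,du$. The function $H$ is non-increasing, convex on $[0,\infty)$, at least $\frac38$ on $(-\infty,0]$, and equal to $\frac12(1-y)_+^2$ on $[\frac12,\infty)$. Since $y_++y_-\le2q_1$ and $q_1\ge\frac12$, it follows that $\int g_1\ge(1-q_1)_+^2$. The same holds for $g_2$. By \eqref{cover} and convexity,
\begin{equation}\label{g}
\int_B(\zeta g_1+\xi g_2)\ge2\Big(1-\frac{q_1+q_2}2\Big)_+^2.
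\end{equation}

\emph{Counting length.} Let $u_1$ be the average over $|s|\le a$ of $m_s$ at points of $B\cap Q$, and of $m_s\one_{\{|\pi_s|\le1\}}$ at points of $B\setminus Q$. Define $u_2$ symmetrically. For $|t|\le1$ we have $N_B\ge1+(N_A-1)_+$, and for $|t|>1$ we have $N_{B\cap Q}=(N_A-1)_+$. So \eqref{coarea} gives $\int_Bu_i\ge2+\omega_i$. Together with \eqref{omega}, this yields
\begin{equation}\label{S}
S\ge\int_B\Big(\sqrt2-u_1-u_2+\frac{\mu_1g_1+\mu_2g_2}4\Big).
\end{equation}
We claim that the integrand is at least
\begin{equation}\label{point}
\tfrac16(\zeta g_1+\xi g_2)+\tfrac16\one_{B\setminus Q}.
\end{equation}
By \eqref{pm}, we always have $u_1\le\max(\xi,a\zeta)$ and $u_2\le\max(\zeta,a\xi)$.

First take a point off $Q$, say with $|x|>1$. Then $g_2=0$. At most one of $x\pm sy$ lies in $[-1,1]$, so
\[ u_1\le\frac1{2a}\int_0^a(\xi+s\zeta)\,ds=\frac\xi2+\frac\zeta{20}. \]
Hence $u_1+u_2\le(0.5^2+1.05^2)^{1/2}<1.163<\sqrt2-\frac14$. Since $\frac16\zeta g_1\le\frac1{12}$, the claim holds here.

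Now take a point of $Q$, say with $\xi\le\zeta$. Then $\mu_2\ge0.8\xi$, so $\mu_2g_2/4\ge\xi g_2/6$. Put $d:=1-\max(\xi/\zeta,a)$, so that $\mu_1=(0.8-d)\zeta$. We have
\[ \sqrt2-u_1-u_2\ge d^2\zeta/4. \]
Indeed, for $\xi\ge a\zeta$ the left side is at least $\sqrt2-\xi-\zeta=(\zeta-\xi)^2/(\sqrt2+\xi+\zeta)$, and the denominator is at most $4\zeta$. For $\xi<a\zeta$ it is at least $\sqrt2-1.2\zeta>0.16\zeta$. Finally, since $0\le g_1\le\frac12$,
\[ \frac{d^2}4+\frac{(0.8-d)g_1}4\ge\frac{g_1}5-\frac{g_1^2}{16}\ge\frac{g_1}6. \]
This proves the claim.

Combining \eqref{q}, \eqref{g}, \eqref{S} and \eqref{point}, and using $u_+^2\ge0.7u-0.1225$, we conclude that
\[ S\ge\frac L6+\frac13(0.455-0.71L)_+^2\ge\frac L6+\frac{0.196-0.497L}3>0.065. \]
This contradicts $S\le0.06$, and Theorem \ref{square} follows. \qed

\end{document}
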